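\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\mass}{m_{\rm eff}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\liml}{\lim_{\La\to\infty}}

\begin{document}
\title{Ultraviolet asymptotics of the effective mass\\ in nonrelativistic QED at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m/\mass=1-\sum_n a_n\alpha^n$ be the perturbation series for the effective mass of a spinless electron in nonrelativistic QED with ultraviolet cutoff $\La$. Hiroshima and Spohn proved that $a_2$ is of order $\sqrt\La$. We treat all orders. For every $\nu\ge1$,
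$$
\frac{a_{2\nu}}{\La^{\nu/2}}\to c_\nu,\qquad
\frac{a_{2\nu+1}}{\La^{\nu/2}\log\La}\to\frac{2(3\nu-4)}{3\pi}\,c_\nu
\qquad(\La\to\infty),
$$
with or without infrared cutoff. The $c_\nu$ are the mass coefficients of a polaron model whose bosons are photon pairs. For a generic shape of the cutoff none of them vanishes, so that the rates are optimal in every order. For the sharp cutoff we obtain $c_1=1/\pi$ and a closed formula for $c_2>0$.
\end{abstract}

\section{Introduction}
The effective mass of an electron in nonrelativistic QED depends on the fine structure constant $\alpha$ and on the ultraviolet cutoff $\La$. Perturbative mass renormalization asks how its Taylor coefficients in $\alpha$ grow with $\La$. For a spinless electron the rate of growth is known for the first two coefficients. The present paper deals with all of them.

We begin with the Hamiltonian. The units are such that $\hbar$, the speed of light and the bare mass $m$ equal $1$. Let $\kappa>0$ be an infrared cutoff and let $\mathcal F$ be the Bose Fock space over $L^2(\{|k|\ge\kappa\}\times\{1,2\})$, with vacuum $\Omega$. The field energy $\hf$ and the field momentum $\pf$ are the second quantizations of $|k|$ and $k$. With transverse polarization vectors $\ve(k,j)$, the vector potential is
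$$
A=\sum_{j=1,2}\int\frac{\vp(k)}{\sqrt{2|k|}}\,\ve(k,j)\,\big(a(k,j)+a^*(k,j)\big)\,dk,\qquad
\vp(k)=\frac{\chi(|k|/\La)}{(2\pi)^{3/2}}\,1_{\{|k|\ge\kappa\}} .
$$
The profile $\chi$ belongs to
$$
\cC=\{\chi\in C([0,1])\mid \chi\ge0,\ \chi(0)=1\}
$$
and is extended by zero to $(1,\infty)$. The sharp cutoff is $\chi=1$. At total momentum $p$ the Hamiltonian is
$$
H(p)=\tfrac12:\!(p-\pf-eA)^2\!:+\hf,\qquad \alpha=e^2/4\pi,
$$
where the colons denote Wick ordering. Put $E(p)=\inf\sigma(H(p))$. For small $\alpha$ one has convergent expansions
\begin{equation}\label{series}
\frac m\mass=\frac13\Delta_pE(0)=1-\sum_{n\ge1}a_n(\La,\kappa)\,\alpha^n,\qquad
\frac\mass m=1+\sum_{n\ge1}\tilde a_n(\La,\kappa)\,\alpha^n .
\end{equation}

For the sharp cutoff, $a_1=\frac8{3\pi}\log\frac{\La+2}{\kappa+2}$. A power law $\mass/m\simeq\La^{\gamma(\alpha)}$ with $\gamma$ analytic and $\gamma(0)=0$ would suggest that $a_n$ grows like $(\log\La)^n$. Hiroshima and Spohn \cite[Theorem 4.1]{HS} showed that this fails at $n=2$: for large $\La$, the ratio $a_2/\sqrt\La$ lies between two positive constants. They noted that this might point to the exponent $\gamma=\frac12$.

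We prove that the power of $\La$ increases by $\frac12$ at every second order, and we identify the constants. There are numbers $c_\nu=c_\nu(\chi)$ such that
\begin{equation}\label{summary}
a_{2\nu}=\big(c_\nu+o(1)\big)\La^{\nu/2},\qquad
a_{2\nu+1}=\Big(\frac{2(3\nu-4)}{3\pi}\,c_\nu+o(1)\Big)\La^{\nu/2}\log\La
\end{equation}
for all $\nu\ge1$. The infrared cutoff may be removed. For the sharp cutoff,
$$
a_2\sim\frac1\pi\sqrt\La,\qquad a_3\sim-\frac2{3\pi^2}\sqrt\La\log\La,\qquad
a_4\sim c_2\La,\qquad a_5\sim\frac{4c_2}{3\pi}\La\log\La ,
$$
where $c_2\approx0.0665$ is given by (\ref{c12}). For a dense $G_\delta$ set of profiles all the $c_\nu$ are nonzero, so that no exponent in (\ref{summary}) can be lowered. For the sharp cutoff itself we do not decide whether an individual $c_\nu$ with $\nu\ge3$ vanishes. We do show that the rates are then attained at infinitely many orders in at least one of the two series (\ref{series}).

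The mechanism is the following. The term $A^2$ creates two photons with energy of order $\La$ and total momentum of order $\sqrt\La$. Such a pair acts on the electron like one boson with a contact interaction of strength $\alpha^2\sqrt\La$, and the even orders reproduce the perturbation series of this pair model. In odd orders one photon is left over. If its momentum is above $\sqrt\La$, it renormalizes the mass which enters the pair model. If its momentum is below $\sqrt\La$, it couples to the electron already dressed by pairs. The two effects together produce the factor $3\nu-4$.

The earlier results on the growth of the coefficients that we know of stop at the second order. Besides \cite{HS}, Hainzl and Seiringer \cite{HaS} treat the first order with spin, Hiroshima and Ito \cite{HI} the second order with spin, and Hiroshima and Osawa \cite{HO} the second order in the Nelson model. At fixed $\La$ and small coupling, the infrared limit of the mass was constructed in \cite{BCFS,FP}. At fixed $\alpha$, Futakuchi \cite{Fu} recently obtained $\mass/m\ge\La^{8/7-\epsilon}$ for large $\La$. This concerns the opposite order of limits and gives no information on the $a_n$.

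Our tools are Dyson's skeleton expansion \cite{Dy}, Ward's way of removing overlapping divergences by differentiation \cite{Wa}, and Weinberg's power counting \cite{We} in multiscale form \cite{Ri}. The difficulty particular to this model is that subgraphs with four electron legs diverge linearly and are not subtracted. Their growth has to be counted without losing a logarithm. Contact models similar to the pair model were constructed by Lampart \cite{La}. The emergence of a new Gaussian field from a quadratic expression in a rough one also occurs for singular stochastic equations \cite{Ha}. We use no results from these two papers.

The paper is arranged as follows. Section 2 expresses $\mass$ through the self-energy. Section 3 develops the expansion, states the power counting lemma and introduces the pair model. Section 4 contains the main theorem and its proof. Two lemmas are proved in the appendices.

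\section{Ground state energy and analyticity}
Write $H(p)=H_0(p)-W$, where
$$
H_0(p)=\tfrac12(p-\pf)^2+\hf,\qquad W=e(p-\pf)\cdot A-\tfrac{e^2}2:\!A^2\!: .
$$
The vacuum is a simple ground state of $H_0(0)$ with a gap of at least $\kappa$. The difference $H(p)-H_0(0)$ is a polynomial in $(p,e)$ with $H_0(0)$-bounded coefficients. As in \cite[Section 2]{HS}, analytic perturbation theory \cite[Theorems XII.8, XII.9]{RS} shows that $E(p)$ is a simple eigenvalue, analytic near $(p,e)=(0,0)$. It is even in $e$ and rotation invariant in $p$.

Let $R$ equal $(H_0(p)+z)^{-1}$ on $\Omega^\perp$ and $0$ on $\Omega$. With $W'=W+E(0)$, the self-energy
\begin{equation}\label{neumann}
\Sigma(p,z)=\sum_{r\ge0}\big(\Omega,W'(RW')^r\Omega\big)
\end{equation}
converges for small $p,z,e$.

\begin{lemma}\label{quotient}
One has $\Sigma(0,0)=0$ and
$$
\frac m\mass=\frac XZ,\qquad X=1-\tfrac13\Delta_p\Sigma(0,0),\qquad Z=1-\partial_z\Sigma(0,0).
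$$
\end{lemma}
\begin{proof}
The Schur complement of $H(p)-E(0)+z$ with respect to $\Omega$ is $\frac12p^2+z-\Sigma(p,z)$. It vanishes at $z=E(0)-E(p)$. Expand this identity to second order in $p$.
\end{proof}

From now on $\La\ge4$ and $0<\kappa\le\kappa_0$, with $\kappa_0$ arbitrary but fixed. Constants $C$ and $\delta>0$ may depend on the order, on $\chi$ and on $\kappa_0$. All limits $\La\to\infty$ are uniform in $\kappa$.

\section{Effective mass}
\subsection{Perturbative expansions}
A \emph{diagram} is a row of vertices, each of them \emph{linear} (one leg) or \emph{quadratic} (two legs). The legs are joined two by two into \emph{lines}, and each line connects two different vertices. The number of lines is the \emph{order}. Two lines with the same ends form a \emph{pair}. The gap between two neighbouring vertices is a \emph{segment}, and a line \emph{covers} the segments between its ends.

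An \emph{interval} is a nonempty set of consecutive vertices. It is \emph{proper} if it is not the whole row. It is \emph{irreducible} if it has at least two vertices and each of its segments is covered by a line with both ends in it. A line \emph{leaves} an interval if exactly one of its ends lies in it. We consider only diagrams whose whole row is irreducible. The definitions give at once:
\begin{itemize}
\item[(O)] If two irreducible intervals $I,I'$ intersect and neither contains the other, then some line inside $I$ leaves $I'$, and some line inside $I'$ leaves $I$.
\end{itemize}
An \emph{insertion} is a proper irreducible interval which no line leaves. By (O) the maximal insertions are disjoint. Deleting them gives the \emph{reduced diagram}, which has no insertions.

Line $i$ carries a momentum $k_i$ and a polarization. For $p\in\RR^3$ and $z\ge0$, segment $j$ carries
\begin{equation}\label{qws}
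q_j=p-\sum_{i\ {\rm covers}\ j}k_i,\qquad w_j=z+\sum_{i\ {\rm covers}\ j}|k_i|,\qquad s_j=(q_j^2+w_j)^{1/2}.
\end{equation}
Wick's theorem, applied to (\ref{neumann}), gives the following rules.
\begin{itemize}
\item A segment gives $g_0(q_j,w_j)$, where $g_0(q,w)=(\frac12q^2+w)^{-1}$.
\item A linear vertex gives $\ve\cdot q$, where $\ve$ is the polarization of its leg and $q$ is the momentum on either side. A quadratic vertex gives $-\ve\cdot\ve'$.
\item Each line is summed over polarizations and integrated with $4\pi|\vp(k)|^2dk/(2|k|)$. Each pair gives a factor $\frac12$.
\end{itemize}
We define $\Sigma_G$ recursively. Apply these rules to the reduced diagram of $G$, but give a segment from which the insertions $\gamma_1,\dots,\gamma_r$ were deleted the \emph{dressed propagator}
\begin{equation}\label{dressed}
g=g_0^{\,r+1}\,\Sigma_{\gamma_1}\cdots\Sigma_{\gamma_r}.
\end{equation}
Call the result $\tilde\Sigma_G(p,z)$, and set $\Sigma_G=\tilde\Sigma_G-\tilde\Sigma_G(0,0)$. Then, as power series,
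\begin{equation}\label{expansion}
\Sigma=\sum_G\alpha^{{\rm order}(G)}\,\Sigma_G .
\end{equation}
Indeed, (\ref{neumann}) equals $E(0)$ plus the sum over reduced diagrams with the propagator $\sum_rg_0^{r+1}\Sigma^r$. Together with $\Sigma(0,0)=0$ this determines $\Sigma$ order by order, and the right side of (\ref{expansion}) solves the recursion. Since $\kappa>0$, all amplitudes are smooth in $(p,z)$.

\subsection{Marked diagrams and skeletons}
Derivatives of $\Sigma_G$ are described by diagrams with one \emph{mark}, which is of one of two kinds.

A \emph{photon mark} is an unpaired leg with a momentum $k\in\RR^3$ and a unit polarization $\ve\perp k$. In (\ref{qws}), and only there, it counts as covering all segments to its right. The amplitude is denoted by $\Gamma_G(p,z;k,\ve)$. A \emph{scalar mark} is an extra vertex with no line attached and with the factor $1$. The amplitude is denoted by $V_G(p,z)$.

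Intervals containing the mark do not count as insertions. Insertions are treated by (\ref{dressed}), and there is no overall subtraction. Differentiating the rules gives the Ward identities
\begin{equation}\label{ward}
\ve\cdot\nabla_p\Sigma_G(p,z)=-\sum_{G'}\Gamma_{G'}(p,z;0,\ve),\qquad
\partial_z\Sigma_G(p,z)=-\sum_{G''}V_{G''}(p,z).
\end{equation}
Here $G'$ runs over the ways of attaching a photon mark to a segment or to a linear vertex of $G$, and $G''$ over the ways of putting a scalar mark on a segment. Every marked diagram arises exactly once in this way.

For an interval $I$ of a marked diagram, let $\beta(I)$ be the number of lines leaving $I$, increased by one if $I$ contains the mark. In a reduced marked diagram, a \emph{vertex part} is a proper irreducible interval with $\beta=1$.

\begin{lemma}\label{skeleton}
The maximal vertex parts are disjoint. Shrinking each of them to a linear vertex or a scalar mark gives a marked diagram, the \emph{skeleton}, in which $\beta(I)\ge2$ for every proper interval $I$ with at least two vertices.
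\end{lemma}
\begin{proof}
If two vertex parts overlapped without being nested, their union would have $\beta=0$ by (O), and would be an insertion. Now let $I$ be a proper interval of the skeleton with at least two vertices and $\beta(I)\le1$. Cut $I$ at the segments not covered by lines inside $I$. The pieces are irreducible intervals or single vertices. Each has $\beta\ge1$, and these numbers add up to $\beta(I)$. So $I$ is irreducible and $\beta(I)=1$. It then comes from a vertex part, which would have been shrunk to one vertex.
\end{proof}

The amplitude of a marked diagram is therefore that of its skeleton, with dressed propagators on the segments and with factors $\Gamma_\gamma$ or $V_\gamma$ at the shrunk vertices. (A vertex part whose line leaves to the left is read from right to left.) We call the skeleton and the diagrams $\gamma$ occurring in these factors the \emph{constituents} of $G$. Their orders add up to that of $G$, and so do their numbers of pairs.

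According to the kind of $G$, let $\|G\|$ be the supremum, over all arguments, of
$$
|\nabla_p^2\Sigma_G|+|\partial_z\Sigma_G|,\qquad |\nabla_p\Gamma_G|,\qquad\text{or}\qquad |V_G| .
$$
The function $\Sigma_G$ is even in $p$ and vanishes at $(0,0)$. Hence, with $s^2=q^2+w$, the propagator (\ref{dressed}) satisfies
\begin{equation}\label{gbound}
s^2|g|+s^3|\nabla_qg|+s^4|\nabla_q^2g|+s^4|\partial_wg|\le C\|\gamma_1\|\cdots\|\gamma_r\| .
\end{equation}
The reflection in the plane $\ve^\perp$ fixes $k$ and reverses $\ve$. Since $\Gamma_G$ is $O(3)$ invariant and odd in $\ve$, it vanishes when $\ve\cdot p=0$. Therefore
\begin{equation}\label{vbound}
|\Gamma_G(p,z;k,\ve)|\le\|G\|\,|\ve\cdot p|\le\|G\|\min(|p|,|p-k|).
\end{equation}

\subsection{Power counting}
Let $S$ be a diagram of order $n\ge1$ which may have unpaired legs, and attach integers $\tau_j\ge0$ to its segments. We call $S$ \emph{admissible} if
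\begin{itemize}
\item[(A1)] the number of unpaired legs plus $\sum_j\tau_j$ equals $2$;
\item[(A2)] every proper interval with at least two vertices is left by a line, and has at least two legs which are not joined to legs inside it.
\end{itemize}
For a linear vertex $v$, let $\sigma_v$ be the smallest $s_j$ among the segments adjacent to $v$. Put
$$
\cI(S)=\int_{|k_1|,\dots,|k_n|\le\La}\ \prod_i\frac{dk_i}{|k_i|}\ \prod_js_j^{-2-\tau_j}\prod_{v\ {\rm linear}}\sigma_v .
$$
Here $p$ and $z$ in (\ref{qws}) may be replaced by arbitrary $p_j\in\RR^3$ and $z_j\ge0$. Finally set
$$
N_{2\nu}=\La^{\nu/2},\qquad N_{2\nu+1}=\La^{\nu/2}\log\La ,
$$
so that
\begin{equation}\label{NN}
N_nN_{n'}=o(N_{n+n'})\ \text{ if $n$ and $n'$ are odd},\qquad N_nN_{n'}=N_{n+n'}\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{count}
Let $S$ be admissible of order $n$. The following hold uniformly in $p_j,z_j$.
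\begin{itemize}
\item[(1)] $\cI(S)\le CN_n$.
\item[(2)] $\cI(S)=o(N_n)$ if $S$ has fewer than $\lfloor n/2\rfloor$ pairs, and also if $n$ is odd and every segment is covered by a pair.
\item[(3)] Let $n$ be even and $1\le M\le\sqrt\La$. The region where some $s_j>M\sqrt\La$ or some $|k_i|<\La/M$ contributes at most $CM^{-\delta}N_n$ to $\cI(S)$.
\end{itemize}
\end{lemma}
The proof is given in Appendix A.

\subsection{The pair model}
A diagram is \emph{paired} if all its lines belong to pairs. An unmarked paired diagram of order $2\nu$ is an irreducible matching of $2\nu$ points by $\nu$ \emph{chords}. If it is reduced, every proper interval is left by a chord. It is then admissible whenever $\sum_j\tau_j=2$.

For a pair with momenta $k,k'$ write
$$
k+k'=\sqrt\La\,l,\qquad |k|+|k'|=\La\omega,\qquad |k|-|k'|=\xi\,|k+k'| .
$$
After integration over the angle around $l$, the measure $dk\,dk'/(|k||k'|)$ becomes $\pi\La^{5/2}\,dl\,d\omega\,d\xi$ on the set $|\xi|\le1$, $\omega\ge|l|/\sqrt\La$. The vertex and symmetry factors of the pair amount to $\frac12(1+\cos^2\vartheta)$, where $\vartheta$ is the angle between $k$ and $k'$. The rest of the integrand depends on the pair only through $l$ and $\omega$. So the pair is integrated with
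\begin{equation}\label{pairmeasure}
\La^{5/2}\rho_\La(l,\omega)\frac{dl\,d\omega}{(2\pi)^3},\qquad
\rho_\La=\frac{(2\pi)^6}4\int_{-1}^1|\vp(k)\vp(k')|^2(1+\cos^2\vartheta)\,d\xi ,
\end{equation}
where $\rho_\La=0$ for $\omega<|l|/\sqrt\La$. The functions $\rho_\La$ are uniformly bounded and vanish for $\omega>2$. As $\La\to\infty$ they converge almost everywhere to
$$
\rho(\omega)=\chi(\omega/2)^4 .
$$

The \emph{pair model} is defined by the limiting rules. Let $G$ be unmarked and paired. On its reduced diagram put $q_j=p-\sum l_i$ and $w_j=z+\sum\omega_i$, with sums over the chords covering $j$. Let $\Phi(p,z)=\prod_jg_j(q_j,w_j)$, where $g_j$ is given by (\ref{dressed}) with $\Sigma^\infty_\gamma$ in place of $\Sigma_\gamma$. Then
\begin{equation}\label{model}
\Sigma_G^\infty(p,z)=\int\Big(\tfrac12\Phi(p,z)+\tfrac12\Phi(-p,z)-\Phi(0,0)\Big)\prod_i\rho(\omega_i)\frac{dl_i\,d\omega_i}{(2\pi)^3}.
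\end{equation}

To see that this makes sense, apply the above change of variables and Fatou's lemma to Lemma \ref{count}. For a reduced paired diagram and $\sum_j\tau_j=2$ one gets
\begin{equation}\label{limitbound}
\int_{0\le\omega_i\le2}\prod_j(q_j^2+w_j)^{-1-\tau_j/2}\prod_idl_i\,d\omega_i\le C .
\end{equation}
For $|p|\le M$, the complement of the compact set
$$
K_M=\{|l_i|\le2M,\ 1/M\le\omega_i\le2\ \text{ for all }i\}
$$
contributes at most $CM^{-\delta}$, since $l_i$ is the difference of the momenta on the two sides of a vertex. By induction, (\ref{gbound}) and Taylor's formula, (\ref{model}) converges absolutely. The derivatives $\nabla_p^2\Sigma_G^\infty$ and $\partial_z\Sigma_G^\infty$ are the integrals of $\nabla_p^2\Phi$ and $\partial_z\Phi$, and they are continuous. They are multilinear in the densities $\rho$ of the individual chords, and bounded by $C$ times the product of their supremum norms.

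Writing $\nu(G)$ for the number of chords, we define formal power series
$$
\cX(t)=1-\tfrac13\sum_Gt^{\nu(G)}\Delta_p\Sigma^\infty_G(0,0),\qquad
\cZ(t)=1-\sum_Gt^{\nu(G)}\partial_z\Sigma^\infty_G(0,0),
$$
with coefficients $\cX_\nu,\cZ_\nu$. The constants $c_\nu$ and $\tilde c_\nu$ are defined by
\begin{equation}\label{F}
F(t)=\frac{\cX(t)}{\cZ(t)}=1-\sum_{\nu\ge1}c_\nu t^\nu,\qquad \frac1{F(t)}=1+\sum_{\nu\ge1}\tilde c_\nu t^\nu .
\end{equation}

\subsection{Explicit expressions}
\begin{lemma}\label{explicit}
For every $\chi\in\cC$ one has $c_1>0$ and $c_2>0$. For the sharp cutoff,
\begin{equation}\label{c12}
c_1=\frac1\pi,\qquad c_2=\frac{2\sqrt2-3+4\log(1+\sqrt2)-2\log2}{3\pi^2}.
\end{equation}
\end{lemma}
\begin{proof}
One chord of frequency $\omega$ gives $-(\sqrt{2\omega+2z}-\sqrt{2\omega})/2\pi$, independently of $p$. Thus $\cX_1=0$ and
$$
c_1=\cZ_1=\frac1{2\pi}\int_0^2\frac{\rho(\omega)}{\sqrt{2\omega}}\,d\omega=\frac1{2\pi}\int_0^1\frac{\chi(r)^4}{\sqrt r}\,dr .
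$$
For two chords put $u=\sqrt{2\omega_1}$, $v=\sqrt{2\omega_2}$ and $y=\sqrt{u^2+v^2}$. Up to an additive constant, the nested diagram with outer chord $1$ gives
$$
-\frac{\sqrt{y^2+2z}-v}{4\pi^2\sqrt{u^2+2z}} .
$$
The crossed diagram is a convolution of three propagators. The position space kernel of $g_0(\cdot,w)$ is $e^{-\sqrt{2w}|x|}/(2\pi|x|)$. Hence $-\partial_z$ and $-\frac13\Delta_p$ of this diagram at $(0,0)$ are the integrals of $e^{-(u+v+y)|x|}(2\pi|x|)^{-3}$ against $(u^{-1}+v^{-1}+y^{-1})|x|$ and $|x|^2/3$, respectively. Since $c_2=\cZ_2-\cX_2-\cZ_1^2$, we find
$$
c_2=\frac1{4\pi^2}\int_0^2\!\!\int_0^2B(u,v)\,\rho(u^2/2)\rho(v^2/2)\,du\,dv,
$$
where
\begin{align*}
B&=\frac{v^2}{y(v+y)}+\frac{2uv}{u+v+y}\Big(\frac1u+\frac1v+\frac1y\Big)-\frac{2uv}{3(u+v+y)^2}-1\\
&=\frac{u+2v}y+\frac y{v+y}-\frac{4y}{3(u+v+y)}-\frac43 .
\end{align*}
The second form follows from $2uv=(u+v+y)(u+v-y)$. As $u+v>y$ and $y/(v+y)>1-v/y$, it shows that $B>0$.

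With $L=\log(1+\sqrt2)$, the mean values of $u/y$, $y/(v+y)$ and $2y/(u+v+y)$ over the square are
$$
\frac{L+\sqrt2-1}2,\qquad\frac{5+\sqrt2}6-\frac L2,\qquad\frac{3(\sqrt2-1)-L}2+\log2 .
$$
This gives (\ref{c12}).
\end{proof}

\section{Main theorem}
\begin{theorem}\label{main}
Let $\chi\in\cC$. The limits $a_n(\La,0)=\lim_{\kappa\downarrow0}a_n(\La,\kappa)$ exist, and so do those of $\tilde a_n$. For every $\kappa\ge0$ and every $\nu\ge1$,
\begin{align*}
\liml\frac{a_{2\nu}(\La,\kappa)}{\La^{\nu/2}}&=c_\nu,&
\liml\frac{a_{2\nu+1}(\La,\kappa)}{\La^{\nu/2}\log\La}&=\frac{2(3\nu-4)}{3\pi}\,c_\nu,\\
\liml\frac{\tilde a_{2\nu}(\La,\kappa)}{\La^{\nu/2}}&=\tilde c_\nu,&
\liml\frac{\tilde a_{2\nu+1}(\La,\kappa)}{\La^{\nu/2}\log\La}&=\frac{2(3\nu+4)}{3\pi}\,\tilde c_\nu,
\end{align*}
with $c_\nu,\tilde c_\nu$ as in (\ref{F}). The convergence is uniform for bounded $\kappa$.
\end{theorem}

By Lemma \ref{explicit}, the limits are nonzero through order $\alpha^5$ for every profile. For the higher orders we have the following.

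\begin{theorem}\label{sharp}
(1) The profiles for which $c_\nu\ne0$ and $\tilde c_\nu\ne0$ for all $\nu\ge1$ form a dense $G_\delta$ subset of $\cC$ in the supremum norm.

(2) For every $\chi\in\cC$ and every integer $N\ge1$ there is a $\nu$ with $N<\nu\le2N$ and $(c_\nu,\tilde c_\nu)\neq(0,0)$.
\end{theorem}

We first bound all diagrams, and then compute the limits of those which are not negligible.

\subsection{Upper bounds}
\begin{lemma}\label{upper}
Every diagram $G$ of order $n$, marked or not, satisfies $\|G\|\le CN_n$. If $G$ has fewer than $\lfloor n/2\rfloor$ pairs, then $\|G\|=o(N_n)$.
\end{lemma}
\begin{proof}
We use induction on $n$. By (\ref{ward}) it suffices to treat marked diagrams. Write the amplitude as an integral over the skeleton, and estimate its factors by (\ref{gbound}) and (\ref{vbound}).

A scalar mark, dressed or not, is a bounded factor. We regard it as a quadratic vertex with two unpaired legs. In the case of a photon mark we have to apply $\nabla_p$. If the derivative acts on the propagator of segment $j$, we put $\tau_j=1$. If it acts on a linear vertex, the result is a bounded factor, and we regard that vertex as quadratic, with one more unpaired leg.

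By Lemma \ref{skeleton}, each diagram $S$ obtained from the skeleton in this way is admissible. Thus
\begin{equation}\label{rec}
\|G\|\le C\,\max_S\ \sup_{p_j,z_j}\cI(S)\,\prod_\gamma\|\gamma\| ,
\end{equation}
where $\gamma$ runs over the other constituents. These have order less than $n$. The first claim follows from Lemma \ref{count}(1) and (\ref{NN}).

If $G$ has fewer than $\lfloor n/2\rfloor$ pairs, then either two constituents have odd order, or some constituent of order $n'$ has fewer than $\lfloor n'/2\rfloor$ pairs. So the second claim follows from (\ref{NN}), Lemma \ref{count}(2) and the induction hypothesis.
\end{proof}

\subsection{Even orders}
For a diagram of order $n$ set
$$
\hat\Sigma_G(p,z)=\frac{\Sigma_G(\sqrt\La p,\La z)}{\La N_n},\qquad
\hat\Gamma_G(p,z;k,\ve)=\frac{\Gamma_G(\sqrt\La p,\La z;\sqrt\La k,\ve)}{\sqrt\La\,N_n}.
$$
By Lemma \ref{upper}, the functions $\nabla_p^2\hat\Sigma_G$, $\partial_z\hat\Sigma_G$ and $\nabla_p\hat\Gamma_G$ are uniformly bounded.

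\begin{lemma}\label{even}
Let $G$ be paired. If $G$ is unmarked, then $\nabla_p^2\hat\Sigma_G\to\nabla_p^2\Sigma_G^\infty$ and $\partial_z\hat\Sigma_G\to\partial_z\Sigma_G^\infty$, locally uniformly on $\RR^3\times[0,\infty)$. If $G$ has a photon mark, then $\nabla_p\hat\Gamma_G$ converges locally uniformly in all its arguments to a continuous function.
\end{lemma}
\begin{proof}
We use induction on the order. Write the derivative as an integral over the reduced diagram, or over the skeleton if there is a mark, and use (\ref{pairmeasure}). All powers of $\La$ cancel. By Lemma \ref{count}(3) and Lemma \ref{upper}, restricting the integral to $K_M$ causes an error of at most $CM^{-\delta}$, provided that $|p|+|k|\le M\le\sqrt\La$.

On $K_M$ the product of the densities $\rho_\La$ converges in $L^1$. The other factors converge uniformly by the induction hypothesis, since $\hat\Sigma_\gamma$, $\nabla_p\hat\Sigma_\gamma$ and $\hat\Gamma_\gamma$ are recovered by integration from the derivatives in the statement. Let $\La\to\infty$ and then $M\to\infty$.
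\end{proof}

Denote by $X_n$ and $Z_n$ the coefficients of $\alpha^n$ in $X$ and $Z$. Lemmas \ref{upper} and \ref{even} give
\begin{equation}\label{evenlimit}
X_{2\nu}/N_{2\nu}\to\cX_\nu,\qquad Z_{2\nu}/N_{2\nu}\to\cZ_\nu .
\end{equation}
The next lemma says that momenta far above $\sqrt\La$ do not feel the pairs.

\begin{lemma}\label{hard}
Let $G$ be paired, of order $n\ge2$, and let $\La\to\infty$.
\begin{itemize}
\item[(1)] If $G$ has a photon mark and $|k|/\sqrt\La\to\infty$, then $\sup_{p,z,\ve}|\nabla_p\Gamma_G(p,z;k,\ve)|=o(N_n)$.
\item[(2)] If $G$ is unmarked, $|p|/\sqrt\La\to\infty$ and $z=O(\La)$, then $\Sigma_G(p,z)=o(N_np^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The marked vertex of the skeleton is linear, and it is neither the first nor the last vertex. The momenta of its two segments differ by $k$, so one of them has $s_j\ge|k|/2$. Apply Lemma \ref{count}(3).

(2) Let $\phi$ be a smooth radial function which equals $1$ for $|q|\le1$ and $0$ for $|q|\ge2$. For fixed $M\ge1$ write $\tilde\Sigma_G=T_1+T_2$, where $T_1$ is obtained by inserting $\phi(q_1/(M\sqrt\La))$ into the integral over the reduced diagram.

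In $T_1$ one has $s_1^2\le CM^2\La$. Lemma \ref{count}(1) with $\tau_1=2$ therefore gives $|T_1|\le CM^2\La N_n$. The function $T_2$ is even in $p$, and $|\nabla_p^2T_2|\le CM^{-\delta}N_n$ by Lemma \ref{count}(3). Since $|\Sigma_G(0,z)|\le CN_nz$, we obtain
$$
|\Sigma_G(p,z)|\le CN_n\big(M^{-\delta}p^2+M^2\La\big).
$$
As $M$ is arbitrary, the claim follows.
\end{proof}

\subsection{Odd orders}
\begin{lemma}\label{odd}
Let $\eta=4/(3\pi)$. For every $\nu\ge0$,
$$
\frac{X_{2\nu+1}}{N_{2\nu+1}}\to\eta\Big(\frac{3\nu}2-2\Big)\cX_\nu,\qquad
\frac{Z_{2\nu+1}}{N_{2\nu+1}}\to\eta\,\frac{3\nu}2\,\cZ_\nu .
$$
\end{lemma}
\begin{proof}
Let $n=2\nu+1$. By Lemma \ref{upper} we need only consider diagrams $G$ with $\nu$ pairs and one further line $\ell$. We call $G$ \emph{open} if some segment is not covered by a pair, \emph{nested} if $\ell$ lies in an insertion, and \emph{closed} otherwise. These cases exclude each other.

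\medskip\noindent
\textbf{(1) Closed diagrams.} Attach a mark to $G$. The line $\ell$ cannot lie inside a vertex part. Indeed, such a part would be left only by pairs, so $\beta=1$ would force it to contain the mark and to be left by no line. It would then be an insertion of $G$. Hence $\ell$ belongs to the skeleton. The skeleton has odd order, and its pairs cover all its segments. By (\ref{ward}), (\ref{rec}) and Lemma \ref{count}(2), $\|G\|=o(N_n)$.

\medskip\noindent
\textbf{(2) Open diagrams.} Cutting $G$ at the segments covered only by $\ell$ gives
\begin{equation}\label{open}
\Sigma_G(p,z)=\frac1\pi\int_\kappa^\La\chi\Big(\frac{|k|}\La\Big)^2
\Big\langle\sum_\ve\Gamma_1(p,z;k,\ve)\,\Gamma_2(p,z;k,\ve)\,k^2g(p-k,z+|k|)\Big\rangle\frac{d|k|}{|k|}.
\end{equation}
The brackets denote the average over the direction of $k$. Each $\Gamma_i$ is either $\ve\cdot p$ or the amplitude of a paired diagram with a photon mark, and $g$ is a dressed propagator with paired insertions. Every choice of $(\Gamma_1,g,\Gamma_2)$ occurs exactly once.

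The integral vanishes at $p=0$. So no subtraction is needed, and $G$ does not contribute to $Z$. Its contribution to $X$ is obtained by replacing $\Gamma_1\Gamma_2$ with $-\frac23\nabla_p\Gamma_1\cdot\nabla_p\Gamma_2$ at $p=z=0$. The region $|k|\le1$ gives $O(\La^{\nu/2})$. In the remaining region put $|k|=\La^\theta$ and divide by $N_n$. The resulting integrand in $\theta\in(0,1)$ is bounded, so it suffices to find its pointwise limit.

For $\theta>\frac12$, Lemma \ref{hard} shows that only the diagram of order one survives. For this diagram $k^2g\to2$, and it contributes $-\frac23\cdot\frac1\pi\cdot2\cdot2\cdot\frac12=-\eta$.

For $\theta<\frac12$ one has $k/\sqrt\La\to0$ and $|k|=o(k^2)$, and Lemma \ref{even} applies. Divide each factor with $\nu'$ pairs by $N_{2\nu'}$, weight it with $t^{\nu'}$, and sum over its possible choices. By (\ref{ward}) and rotation invariance, the sum of the $\nabla_p\Gamma_i$ tends coefficientwise to $\cX(t)\ve$. The sum of the $k^2g$ tends to $2\sum_r(1-\cX)^r=2/\cX$. This range of $\theta$ therefore contributes $-\eta\cX(t)$.

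In total, the open diagrams contribute the coefficient of $t^\nu$ in
\begin{equation}\label{opentotal}
-\eta-\eta\,\cX(t)
\end{equation}
to the limit of $X_n/N_n$.

We also need $\hat\Sigma_G(p,z)$ for fixed $p$ and fixed $z>0$. In (\ref{open}) the region $|k|\le(2|p|+1)\sqrt\La$ then contributes $O(1/\log\La)$ to $\hat\Sigma_G$, by (\ref{gbound}) and (\ref{vbound}). The rest is treated like the range $\theta>\frac12$ above. Together with (1), this shows that for open and closed diagrams
\begin{equation}\label{primitive}
\hat\Sigma_G(p,z)\to\Sigma_G^\infty(p,z):=
\begin{cases}\frac12\eta p^2,&n=1,\\ 0,&n>1,\end{cases}
\qquad(z>0).
\end{equation}

\medskip\noindent
\textbf{(3) Nested diagrams.} The reduced diagram of $G$ is paired, and exactly one maximal insertion $\gamma$ contains $\ell$. Define $\Sigma_G^\infty$ by the recursion (\ref{model}), starting from (\ref{primitive}). We claim that $\nabla_p^2\hat\Sigma_G$ and $\partial_z\hat\Sigma_G$ converge to the corresponding derivatives of $\Sigma^\infty_G$ at every point of $\RR^3\times[0,\infty)$. By integration, the claim implies $\hat\Sigma_G\to\Sigma^\infty_G$.

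By (\ref{primitive}) or by induction, $\hat\Sigma_\gamma\to\Sigma_\gamma^\infty$ pointwise for $z>0$. The function $\hat\Sigma_\gamma$ and its derivatives $\nabla_p$, $\nabla_p^2$, $\partial_z$ are locally bounded, uniformly in $\La$. They therefore converge weak-$*$ in $L^\infty$ on compact sets.

As in Lemma \ref{even}, restrict the integral for a derivative of $\hat\Sigma_G$ to $K_M$. The integrand is linear in $\hat\Sigma_\gamma$ and its derivatives, evaluated at the variables $(q_j,w_j)$ of one segment. These can be used as integration variables, in place of $(l_i,\omega_i)$ for a chord covering that segment. The product of all other factors converges in $L^1(K_M)$. This proves the claim.

By (\ref{primitive}), a nonzero limit can arise only when the diagram of order one is inserted into a segment of a paired diagram $G_0$. This replaces one factor $g_0$ by
$$
\tfrac12\eta q^2g_0^2=\eta\,\partial_\mu\Big(\frac{q^2}{2\mu}+w\Big)^{-1}\Big|_{\mu=1}.
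$$
The sum over the segments of $G_0$ is thus $\eta\,\partial_\mu$ of the amplitude of $G_0$ in the pair model with electron mass $\mu$. Differentiation under the integrals is allowed by (\ref{limitbound}), because the $\mu$-derivatives of the propagators again satisfy bounds of the form (\ref{gbound}).

By scaling the $l_i$, the amplitude with mass $\mu$ equals $\mu^{3\nu/2}\Sigma_{G_0}^\infty(p/\sqrt\mu,z)$. Hence for $\nu\ge1$ the nested diagrams contribute $\eta(\frac{3\nu}2-1)\cX_\nu$ and $\eta\frac{3\nu}2\cZ_\nu$ to the two limits. For $\nu=0$ there are no nested diagrams. Adding (\ref{opentotal}) gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{quotient}, $a_n$ and $\tilde a_n$ are sums of products of coefficients $X_i,Z_i$ whose indices add up to $n$. By (\ref{NN}), products with two or more odd indices are $o(N_n)$. For even $n$ the assertion now follows from (\ref{evenlimit}).

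For odd $n$, each remaining product has exactly one odd index. By Lemma \ref{odd}, the limits are the coefficients of the first variations of $\cX/\cZ$ and $\cZ/\cX$ in the direction
$$
\dot\cX=\eta\big(\tfrac32t\cX'-2\cX\big),\qquad\dot\cZ=\tfrac32\eta\,t\cZ' .
$$
These variations are $\eta(\frac32t\partial_t-2)F$ and $\eta(\frac32t\partial_t+2)F^{-1}$, which gives the stated constants.

Finally fix $\La$ and let $\kappa\downarrow0$. The majorants in the proof of Lemma \ref{upper} are integrable and independent of $\kappa$. By induction and dominated convergence, $\nabla_p\Gamma_G$ and $V_G$ converge pointwise. So do $\nabla_p^2\Sigma_G$ and $\partial_z\Sigma_G$, by (\ref{ward}), and $\Gamma_G$, $\nabla_p\Sigma_G$ and $\Sigma_G$, by integration. Thus $a_n(\La,0)$ and $\tilde a_n(\La,0)$ exist. Since the limits $\La\to\infty$ are uniform in $\kappa\in(0,\kappa_0]$, they also hold at $\kappa=0$.
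\end{proof}

\subsection{Lower bounds}
The subtractions give the diagrams of the pair model different signs, so we have to exclude cancellations. We do this by varying $\rho$.

The integrand of (\ref{limitbound}) decreases in each $\omega_i$. Therefore, for $0<\omega_0\le2$,
\begin{equation}\label{fixed}
\int\prod_j(q_j^2+w_j)^{-1-\tau_j/2}\prod_idl_i\le C(\omega_0)\qquad\text{if all }\omega_i\ge\omega_0 .
\end{equation}
So $F=F[\rho]$ is also defined for $\rho$ in the set $\mathcal M$ of finite positive measures with compact support in $(0,2)$. Its coefficient of $t^\nu$ is the integral against $\rho^{\otimes\nu}$ of a kernel, which is continuous on $(0,2)^\nu$ by dominated convergence.

\begin{lemma}\label{soft}
For $\rho\in\mathcal M$ one has, coefficientwise in $t$,
$$
\lim_{\omega\downarrow0}\,2\pi\sqrt{2\omega}\ \frac d{d\lambda}F[\rho+\lambda\delta_\omega]\Big|_{\lambda=0}=-t\,F[\rho]^{-1/2},
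$$
where $\delta_\omega$ is the unit mass at $\omega$.
\end{lemma}
The proof is given in Appendix B.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) By the chain rule, the operation in Lemma \ref{soft} sends $F^a$ to $-atF^{a-3/2}$ for every real $a$. Suppose that the coefficient of $t^\nu$ in $F^a$ vanishes on all of $\mathcal M$. Then so does the coefficient of $t^{\nu-1}$ in $aF^{a-3/2}$. After $\nu$ steps we reach the constant term and obtain
$$
\prod_{j=0}^{\nu-1}\Big(a-\frac{3j}2\Big)=0 .
$$
This is false for $a=\pm1$. Hence neither $c_\nu$ nor $\tilde c_\nu$ vanishes identically on $\mathcal M$.

Since the kernel is continuous, there is a continuous density $\psi\in\mathcal M$ with $c_\nu[\psi]\ne0$. For $\chi\in\cC$ and $\lambda\ge0$ put $\chi_\lambda(r)=(\chi(r)^4+\lambda\psi(2r))^{1/4}$. Then $\chi_\lambda\in\cC$, and $c_\nu(\chi_\lambda)$ is a polynomial in $\lambda$ with leading coefficient $c_\nu[\psi]$. It is nonzero for all small $\lambda>0$. So $\{c_\nu\ne0\}$ is dense in $\cC$, and it is open because $c_\nu$ is continuous. The same argument applies to $\tilde c_\nu$. Baire's theorem gives the claim.

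(2) Otherwise the Taylor polynomials of degree $N$ of $F$ and $1/F$ would have the product $1+O(t^{2N+1})$. This product has degree at most $2N$, so it would equal $1$. Both polynomials would be constant, contrary to $c_1>0$.
\end{proof}

\begin{remark}\rm
The value $c_1=1/\pi$ agrees with the Cartesian formula for $a_2$ in \cite[Section 3.4]{HS}. In the arXiv version of that paper, the subsequent formula in polar coordinates differs from it by a factor $2\pi$. This has no effect on the theorem proved there.
\end{remark}

\appendix
\section{Proof of Lemma \ref{count}}
Put $\nu=\lfloor n/2\rfloor$, and let $J$ be the least even integer with $2^J\ge\La$.

\medskip\noindent
\textbf{Step 1: sectors.} Regard $S$ as a graph whose edges are its lines and segments. The size of a line is $|k_i|$ and that of a segment is $s_j$. A \emph{sector} is the region in which each edge $f$ has size in $(2^{h_f-1},2^{h_f}]$, for given integers $h_f$. If line $i$ covers segment $j$, then $s_j^2\ge|k_i|$. So in a nonempty sector
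\begin{equation}\label{cover}
h_i\le J\ \text{ for every line }i,\qquad h_j\ge h_i/2\ \text{ if $i$ covers $j$}.
\end{equation}
For each \emph{level} $h\in\mathbb Z$, let $S_h$ be the subgraph formed by the edges with $h_f\ge h$ and their ends.

Let $\gamma$ be a connected component of $S_h$. Its segments group its vertices into intervals. We write
\begin{itemize}
\item $r$ for the number of these intervals;
\item $b$ for the number of legs at vertices of $\gamma$ which do not belong to lines of $\gamma$;
\item $u$ for the number of linear vertices of $\gamma$ adjacent to a segment outside $\gamma$;
\item $\tau$ for the sum of the $\tau_j$ over the segments of $\gamma$.
\end{itemize}
Suppose that $\gamma$ has $n'$ lines, $v_1$ linear vertices and $v_2$ quadratic vertices. Then it has $v_1+v_2-r$ segments and $n'-r+1$ independent cycles, and $v_1+2v_2=2n'+b$. We define
\begin{align}
\deg\gamma&=3(n'-r+1)-n'-2(v_1+v_2-r)-\tau+(v_1-u)\notag\\
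&=3-r-b-u-\tau .\label{deg}
\end{align}
By (A1), $\deg S=0$. Let $D_h$ be the sum of the degrees of the components of $S_h$.

Choose a spanning tree of $S$ by adding edges in order of decreasing $h_f$. It contains a spanning tree of each component of each $S_h$. The segments form another spanning tree, so the momenta of the $n$ edges outside the chosen tree arise from $(k_1,\dots,k_n)$ by an affine map of determinant $\pm1$. The volume of the sector is therefore at most $C\prod2^{3h_f}$, the product being over these $n$ edges. Multiply by the supremum of the integrand and collect the powers of $2$ level by level. This bounds the contribution of the sector by
\begin{equation}\label{sector}
C\,2^{\sum_hD_h},
\end{equation}
uniformly in $p_j,z_j$.

\medskip\noindent
\textbf{Step 2: degrees.} Let $I$ be a proper interval among the $r$ intervals of $\gamma$, and let $\lambda(I)$ be the number of lines of $\gamma$ leaving it. With $b(I)$ and $u(I)$ the contributions of $I$ to $b$ and $u$,
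$$
\lambda(I)+b(I)+u(I)\ge2 .
$$
This follows from (A2) if $I$ has at least two vertices, and is immediate for a single vertex. Together with (\ref{deg}) it has the following consequences.
\begin{itemize}
\item[(a)] If $\gamma$ contains all segments, its degree is $-2$ times the number of lines missing from it. Every other component with $r=1$ has $\deg\gamma\le0$.
\item[(b)] If $\deg\gamma>0$, then $\deg\gamma=1$, $r=2$ and $b=u=\tau=0$, and at least two lines of $\gamma$ join its two intervals. We call such a component \emph{divergent}.
\item[(c)] If $r=2$ and only one line of $\gamma$ joins the two intervals, then $\deg\gamma<0$.
\item[(d)] A component without lines has negative degree. This follows from (a) if it is the whole row. Otherwise either $b\ge3$, or it consists of two linear vertices and $u\ge1$.
\end{itemize}

\medskip\noindent
\textbf{Step 3: the divergent components.} Number the lines so that their indices $h_i$ are $y_1\ge\dots\ge y_n$. A line of $S_h$ which joins two different intervals covers a segment outside $S_h$. By (\ref{cover}) it satisfies $y_i/2<h\le y_i$. The numbers $i$ with this property are consecutive. So, by (b), the number of divergent components of $S_h$ is at most
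$$
A_h=\#\{1\le j\le\nu\mid y_{2j}/2<h\le y_{2j}\},
$$
and $D_h\le A_h$. Put $y=\max(y_{2\nu},0)$ if $\nu\ge1$, and $y=J$ if $\nu=0$. Then $\sum_hA_h\le\nu J/2-(J-y)/2+\nu/2$. Hence (\ref{sector}) is at most
\begin{equation}\label{deficit}
C\La^{\nu/2}2^{-\Theta},\qquad\Theta=\frac{J-y}2+\sum_h(A_h-D_h).
\end{equation}

Let $S^\circ$ consist of the lines $1,\dots,2\nu$ and all segments they cover. We divide the levels into three ranges, and call $h$ \emph{regular} in the following cases:
$$
\begin{array}{lll}
\text{high range,}&h>J:&D_h=0;\\
\text{middle range,}&J/2<h\le J:&D_h=\nu;\\
\text{low range,}&h\le J/2:&D_h=0\text{ and }S_h\supset S^\circ .
\end{array}
$$
Let $Q$ be the number of irregular levels. An irregular level outside $(y,J]$, $(y/2,J/2]$ and $(y_n,0]$ has $D_h<A_h$. If $y_n<0$, then for $y_n<h\le y_n/2$ the graph $S_h$ contains all segments but not all lines. By (a) these levels have $D_h\le-2$. Consequently
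\begin{equation}\label{infrared}
-y_n\le2\min(Q,\Theta)+1 .
\end{equation}
It follows that $Q\le C(\Theta+1)$. By (\ref{deficit}) the sector contributes at most
\begin{equation}\label{decay}
C\La^{\nu/2}\,2^{-\delta Q}.
\end{equation}

\medskip\noindent
\textbf{Step 4: the regular levels.} In the high range $S_h$ has no lines. By (d), $h$ is regular only if $S_h$ is empty.

At a regular middle level there are exactly $\nu$ divergent components. All other components have degree zero, so each of them contains a line. There are two possibilities.

Suppose first that $S_h$ has $2\nu$ lines. Then each component is divergent and has two lines, and each of its intervals has two legs. Since $u=0$, such an interval is a single quadratic vertex. Thus $S$ has $\nu$ pairs, and $S_h$ is their union, which we call $P$.

Suppose next that $n$ is odd and $S_h$ contains all lines. A component of degree zero has exactly one line, and $r=1$ by (c). No line of $S$ leaves its interval, so by (A2) it is all of $S$, and $\nu=0$. For $\nu\ge1$, therefore, all components are divergent. If two such graphs are nested, their $\nu$ components correspond one to one and have the same lines. Since $b=0$ they have the same vertices, and since $r=2$ they have the same number of segments. So the two graphs coincide. Hence a given sector has at most one regular middle graph of this second kind. We call it $T$.

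At a regular low level we claim that $S_h=S$ or $S_h=S^\circ$. For even $n$ this is clear, as $S^\circ=S$. Let $n$ be odd. The segments outside $S^\circ$ cut the row into blocks, and line $n$ has one end in the first block and one in the last. No other line joins different blocks. So no component of $S_h$ is divergent, and all have degree zero.

Suppose that a component $\gamma$ contains an edge outside $S^\circ$. By (c) it has $r=1$. If its interval were proper, it would not contain line $n$, and would thus consist of at least two blocks. By (A2) each block contributes at least $2$ to $b$, unless it is a single linear vertex. As in (d), this gives $b+u\ge3$, which is impossible. So $\gamma$ contains all segments, and $\gamma=S$ by (a). This proves the claim.

\medskip\noindent
\textbf{Step 5: summation.} Cut each range into maximal runs of levels on which $S_h$ is constant. Fix the numbering of the lines and the sequence of graphs in each range. The number of these choices is bounded. The sector is then determined by the lengths of the finite runs.

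An irregular run has length at most $Q$. By Step 4, the only possible finite regular runs are those of $P$ and $T$ in the middle range and, for odd $n$, that of $S^\circ$ in the low range. We say that these graphs \emph{occur} if they have such a regular run. The lengths of the middle runs add up to $J/2$, so one of them is determined by the others.

For even $n$ there are therefore at most $C(1+Q)^C$ sectors with a given $Q$, and (\ref{decay}) gives (1). If $S$ has fewer than $\nu$ pairs, all middle levels are irregular. Then $Q\ge J/2$, which gives (2). In the region described in (3), at least $\log_2M-C$ levels above $J/2$ are irregular, because $S_h$ contains a segment or, in the middle range, lacks a line. This gives (3).

Let $n$ be odd. The graphs $T$ and $S^\circ$ cannot both occur, since line $n$ lies in $T$ and not in $S^\circ$. So at most one further length is free. By (\ref{infrared}) it is at most $J+2Q+1$. There are thus at most $CJ(1+Q)^C$ sectors with a given $Q$, and (1) follows.

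If $S^\circ$ occurs and $P$ does not, then $Q\ge J/2$. Hence the factor $J$ is needed only for sectors in which $P$ occurs together with $T$ or $S^\circ$. To prove (2) it remains to exclude such sectors.

If $S$ has fewer than $\nu$ pairs, $P$ does not occur. Suppose instead that the pairs cover all segments and that $P$ occurs. Then line $n$ is the line outside the pairs. By (a), $S^\circ$ has degree $-2$ and does not occur. If $T$ occurred, one of its components would have as its lines a pair and line $n$. By (b), the ends of line $n$ would be linear, and the ends of the pair would lie in different intervals. One of these intervals would then begin or end with a linear vertex. This is not the first or last vertex of $S$, because those belong to pairs. So $u\ge1$, contrary to (b). In both cases $\cI(S)\le C\La^{\nu/2}$, which proves (2).
\qed

\section{Proof of Lemma \ref{soft}}
The derivatives of $\cX$ and $\cZ$ with respect to $\lambda$ are sums over paired diagrams $G$ with one distinguished chord of frequency $\omega$. All other frequencies are at least some $\omega_0>0$. We take $\omega\le\omega_0$ and keep $z\ge0$ in a bounded interval. Bounds $O(\cdot)$ are uniform in $p$, $z$ and $\omega$.

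Suppose first that the distinguished chord belongs to the reduced diagram. If the other chords cover all its segments, each $s_j$ is comparable to its value at $\omega=\omega_0$. Then $\nabla_p^2\Sigma_G^\infty$ and $\partial_z\Sigma_G^\infty$ are $O(1)$ by (\ref{fixed}).

Otherwise exactly one segment $j_0$ is covered by the distinguished chord alone, since two such segments would enclose an insertion. Let $q$ be its momentum and $g$ its propagator. Insert $1=\phi(q)+(1-\phi(q))$ into $\Phi$, with $\phi$ as in the proof of Lemma \ref{hard}. The second term has $s_{j_0}\ge1$ and is estimated as before. The first term gives $U(p,z)-U(0,0)$, where
$$
U(p,z)=\int\phi(q)\,V_1V_2\;g(q,z+\omega)\,\frac{dq}{(2\pi)^3}.
$$
Here $V_1$ and $V_2$ are the amplitudes of the parts to the left and to the right of $j_0$. They are functions of $(p,z,q,\omega)$.

For $j\neq j_0$ one has $s_j^2\ge\omega_0$, so $s_j$ changes only by a bounded factor as $q$ and $\omega$ vary over $|q|\le2$, $0\le\omega\le\omega_0$. Hence (\ref{fixed}) with $\tau_{j_0}=2$ shows that $\prod_{j\ne j_0}s_j^{-2}$ has a bounded integral over the other momenta, for each such $q$. It follows that $V_1V_2$ is bounded and continuous, and that its derivatives $\nabla_p$, $\nabla_p^2$, $\partial_z$ at fixed $q$ are bounded. By (\ref{gbound}),
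\begin{equation}\label{U}
\nabla_p^2U=O(1),\qquad
\partial_zU=\int\phi\,V_1V_2\,\partial_wg\,\frac{dq}{(2\pi)^3}+O(1)=O\big((z+\omega)^{-1/2}\big).
\end{equation}

Now suppose that the distinguished chord lies in an insertion, and let $\gamma$ be the smallest such insertion. The bounds just proved apply to $\gamma$. They give $\Sigma_\gamma^\infty(0,w)=O(1)$, because $z^{-1/2}$ is integrable. Moreover $\Sigma_\gamma^\infty$ is evaluated only at $w\ge\omega_0$. So the propagator containing it satisfies bounds of the form (\ref{gbound}) there, uniformly in $\omega$. Working outwards with (\ref{fixed}), we find that $\nabla_p^2\Sigma_G^\infty$ and $\partial_z\Sigma_G^\infty$ are $O(1)$.

Thus $d\cX/d\lambda=O(1)$, and the only unbounded contribution to $d\cZ/d\lambda$ comes from the integral in (\ref{U}) at $p=z=0$. In it substitute $q=\sqrt\omega\,x$. By (\ref{gbound}) we have $\omega^2|\partial_wg|\le C(1+x^2)^{-2}$, so dominated convergence applies.

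As $\omega\downarrow0$, each $V_i$ tends to the amplitude at $(0,0)$ of a paired diagram with a scalar mark, or equals $1$ if that part is a single vertex. By (\ref{ward}), the sum of these limits, weighted with powers of $t$, is $\cZ$. The weighted sum of $-\omega^2\partial_wg$ tends to $\cZ\,(\frac12\cX x^2+\cZ)^{-2}$. Therefore, coefficientwise,
$$
\sqrt\omega\,\frac{d\cZ}{d\lambda}\to t\,\cZ^3\int\frac1{(\frac12\cX x^2+\cZ)^2}\,\frac{dx}{(2\pi)^3}
=\frac{t\,\cZ F^{-3/2}}{2\pi\sqrt2}.
$$
Since $dF/d\lambda=\cZ^{-1}(d\cX/d\lambda-F\,d\cZ/d\lambda)$, the lemma follows.
\qed

\end{document}
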